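\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathbb A}
\newcommand{\e}{\varepsilon}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\Rot}{\mathcal R}
\newcommand{\I}{\mathrm I}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Stress intensity factors for rough cracks]{Stress intensity factors and
energy release rate for rough cracks in planar elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

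\begin{abstract}
We study the elastic singularity at the tip of a closed connected planar crack
of finite length. If the crack has a tangent at the tip, the whole family of
blow-ups converges, so that both stress intensity factors and the energy release
rate exist without any extraction of subsequences. This follows from a transport
law: away from pure mode I, the number $K_\I+i\sqrt3K_\II$ turns through
$\sqrt3/2$ times the angle through which the crack turns. We also characterize
geometrically the cracks which carry two independent singular modes, and we give
a crack of density $1/2$ whose energy release rate does not exist for generic
loads.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent In the theory of Griffith \cite{G}, the growth of a crack is decided
by the elastic energy released per unit of added length. For a crack which is
straight near its tip, the leading term of the stress is determined by two
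numbers, the stress intensity factors $K_\I$ (opening) and $K_\II$ (sliding).
Irwin's formula \cite{I} gives the energy release rate of a straight extension
as
\[
\frac{K_\I^2+K_\II^2}{E'},\qquad E':=\frac{4\mu(\lambda+\mu)}{\lambda+2\mu},
\]
where $\lambda,\mu$ are the Lam\'e coefficients. Smooth curved cracks are
treated in \cite{AL}, and the energy release rate along $C^{1,1}$ curves in
\cite{ALL}.

The variational model of \cite{FM} produces cracks which are only known to be
compact, connected and of finite length \cite{C}. Chambolle, Francfort and
Marigo \cite{CFM} allowed increments of this kind at the end of a straight
crack. For a rough initial crack, Chambolle and Lemenant \cite{CL} defined the
stress intensity factor of the scalar antiplane problem. In planar elasticity,
Babadjian, Chambolle and Lemenant \cite[Theorems 6.4 and 7.1]{BCL} proved that,
if the crack has density $1/2$ at the tip, then the rescaled displacement and
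the rescaled released energy converge \emph{along subsequences}. They left open
whether the limits depend on the subsequence.

The closest work is that of Labourie, Lemenant and Nahon \cite{LLN}, who found a
monotonicity formula for the Airy function. It implies that all blow-ups at a
point of a connected crack are homogeneous and have the same value of
$K_\I^2+3K_\II^2$. They point out that this does not give uniqueness of the
blow-up, which they do not expect in general. In other words, the pair
$(K_\I,K_\II)$ seen at scale $\e$ approaches an ellipse. The present paper
studies how it moves on that ellipse.

\subsection{Main results}

No density assumption is made. Call the crack \emph{flat} if it is
asymptotically a half-line at each small scale $\e$, and let $\alpha(\e)$ be a
continuous determination of the angle of that half-line. Only flat cracks have
nonzero blow-ups. We write $K(\e)=K_\I(\e)+i\sqrt3K_\II(\e)$ for the factors at
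scale $\e$.

\subsubsection{First result}
Theorem \ref{thm:blowup} states that
\begin{equation}\label{eq:law}
e^{-i\frac{\sqrt3}{2}\alpha(\e)}\big(K_\I(\e)+i\sqrt3K_\II(\e)\big)
\end{equation}
is asymptotically constant on every range of small scales, however long, on
which $K_\II$ stays away from zero. It follows that \emph{the blow-up is unique
whenever the crack has a tangent at the tip}, that is, whenever $\alpha(\e)$
converges. No rate is required, and the crack need not be a curve. All $C^1$
arcs are covered.

\subsubsection{Second result}
Consider the following condition on the crack $\Gamma_0$, with tip at the
origin.
\begin{itemize}
\item[(H)] There are $T$ and Lipschitz functions $a_-\le a_+$ on $[T,\infty)$
such that every point of $\Gamma_0$ of modulus $e^{-t}$, $t\ge T$, is of the
form $-e^{-t+i\theta}$ with $a_-(t)\le\theta\le a_+(t)$, and
\[
\int_T^\infty(a_+-a_-)\,dt+[a_+]^2+[a_-]^2<\infty,\qquad
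[f]^2:=\iint_{\substack{s,t>T\\|s-t|<1}}\frac{|f(t)-f(s)|^2}{|t-s|^2}\,ds\,dt.
\]
\end{itemize}
By Theorem \ref{thm:crit}, the tip carries two independent singular modes
\emph{if and only if} (H) holds. In that case \eqref{eq:law} always converges,
even for a spiral, and its limit replaces the classical factors. If the crack
has a tangent and violates (H), then $K_\II=0$ for every load.

\subsubsection{Third result}
Theorem \ref{thm:err} gives the asymptotics of the released energy as $\e\to0$,
for arbitrary connected increments. The limit exists when the crack has a
tangent. Proposition \ref{prop:ex} shows that density $1/2$ is not enough: there
is a spiral for which the rate of straight extension oscillates by a factor of
exactly $3$, the largest possible, and the rate optimized over all increments
has no limit either. Thus the subsequences in \cite{BCL} can be removed when
there is a tangent, and cannot be removed in general. The same proposition shows
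that the restriction on $K_\II$ in the first result is necessary.

\medskip

The infinitesimal form of \eqref{eq:law} is the first order kinking formula of
Cotterell and Rice \cite{CR}. The difficulty is to sum the errors over
infinitely many scales when nothing is known about the roughness of the crack.
We do so by building test functions out of the solution itself. The mechanism is
a parallel transport as in Kato's adiabatic theorem \cite{Ka}, and (H) is
analogous to the criteria for angular derivatives of conformal maps \cite{RW}.
Proposition \ref{prop:known} and identity \eqref{eq:compare} are forms of the
monotonicity formula of \cite{LLN}, and we claim no novelty for them. Section 4
of \cite{LLN} draws further consequences for blow-ups and kinks; we know it only
from its description in the earlier sections of that paper, and do not use it.

Sections \ref{sec:prel} and \ref{sec:model} fix the notation and the model.
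Section \ref{sec:bounds} contains the basic estimates and Section \ref{sec:test}
the test functions. The first two results are proved in Section
\ref{sec:blowup}, and the third in Section \ref{sec:err}. Two technical lemmas
are postponed to an appendix.

\section{Mathematical preliminaries}\label{sec:prel}

\subsection{General notation}
We identify $\R^2$ with $\mathbb C$. We denote by $B_r$ the open ball of center
$0$ and radius $r$, by $\Rot_\alpha$ the rotation of angle $\alpha$, and we set
$\Sigma_0:=(-\infty,0]\times\{0\}$, $\T:=\R/2\pi\mathbb Z$ and
$\gamma:=\sqrt3/2$. The norm of $H^j(\T)$ is $\|\cdot\|_j$. Closed sets converge
in the local Hausdorff sense. \emph{The complex parameters $k,\kappa,p$ are
always decomposed as}
\[
k=k_1+i\sqrt3\,k_2,\qquad\text{so that}\quad|k|^2=k_1^2+3k_2^2 .
\]

\subsection{Clamped functions}
A function $w\in H^2_{\rm loc}(U)$ is \emph{clamped} on a closed set $\Gamma$ if
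$\xi w\in H^2_0(U\setminus\Gamma)$ for all $\xi\in C_c^\infty(U)$. We use two
standard facts.

\smallskip\noindent(C1) In any smooth coordinates, on almost every coordinate
line, $w$ and $\nabla w$ are $H^1_{\rm loc}$ and vanish at every point of
$\Gamma$. This follows by approximation and Fubini's theorem. In particular, if
$\Gamma$ meets all the circles $\partial B_r$ of an annulus $A$ centered at $0$,
then
\begin{equation}\label{eq:poinc}
\int_A\big(|x|^{-4}w^2+|x|^{-2}|\nabla w|^2\big)\,dx\le C\int_A|D^2w|^2\,dx.
\end{equation}

\noindent(C2) Let $\Gamma_n\ni0$ be closed connected sets with
$\operatorname{diam}\Gamma_n\to\infty$ and $\Gamma_n\to\Gamma$. If $w_n$ is
clamped on $\Gamma_n$ and $w_n\rightharpoonup w$ in $H^2_{\rm loc}(\R^2)$, then
$w$ is clamped on $\Gamma$. Indeed, for $\xi\in C_c^\infty(B_R)$ we have
$\xi w=0$ on $\Gamma$ by uniform convergence, and
$\nabla(\xi w)\in H^1_0(B_R\setminus\Gamma)$ by \v Sver\'ak's theorem \cite{S}.
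These two properties give $\xi w\in H^2_0(B_R\setminus\Gamma)$ by
\cite[Theorem 9.1.3]{AH}. This argument is taken from
\cite[Proposition 6.1]{BCL}.

\subsection{The homogeneous modes}
Define functions on $\T$ by the formulas, for $0\le\theta\le2\pi$,
\begin{gather*}
\phi_\I:=\sin\tfrac\theta2-\tfrac13\sin\tfrac{3\theta}2=\tfrac43\sin^3\tfrac\theta2,
\qquad
\phi_\II:=\cos\tfrac\theta2-\cos\tfrac{3\theta}2=4\sin^2\tfrac\theta2\cos\tfrac\theta2,\\
\phi_*:=\sin\tfrac\theta2+\sin\tfrac{3\theta}2 .
\end{gather*}
Set $\phi_k:=k_1\phi_\I+k_2\phi_\II\in W^{2,\infty}(\T)$,
$\phi_{k,y}:=\phi_k(\cdot-y)$ and $E_y:=\{\phi_{k,y}:k\in\mathbb C\}$. The
function
\[
W_k(-re^{i\theta}):=(2\pi)^{-1/2}r^{3/2}\phi_k(\theta)
\]
is the classical Airy function of the crack $\Sigma_0$ with $K_\I=k_1$ and
$K_\II=k_2$. For $k\ne0$, $\phi_k$ has no double zero in $(0,2\pi)$. Hence, by
(C1),
\begin{equation}\label{eq:zero}
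\text{a nondegenerate continuum on which $W_k$, $k\neq0$, is clamped lies in }\Sigma_0.
\end{equation}
We introduce the bilinear forms
\[
N(f,g):=\int_\T\big(f'g'+\tfrac34fg\big),\qquad
q(f,g):=\int_\T\big(f''g''-\tfrac52f'g'+\tfrac9{16}fg\big),
\]
with $N(f):=N(f,f)$ and $q(f):=q(f,f)$. Let $P_y$ be the $N$-orthogonal
projection onto $E_y$.

\begin{lem}\label{lem:modes}
\begin{itemize}
\item[(a)] $N(\phi_k,\phi_p)=\frac{4\pi}3\re(k\bar p)$ and $N(\phi_k,\phi_*)=0$.
\item[(b)] If $p=ce^{i\gamma y}$ with $c$ constant, then
$\frac d{dy}\phi_{p,y}=-p_2\,\phi_*(\cdot-y)$.
\item[(c)] $q(\phi_{k,y},g)=2k_1g(y)-4k_2g'(y)$ for all $g\in H^2(\T)$.
\item[(d)] If $f\in H^2(\T)$ and $f(y)=f'(y)=0$, then
\[
C^{-1}\|f-P_yf\|_2^2\le q(f)\le C\inf_{g\in E_y}\|f-g\|_2^2 .
\]
\end{itemize}
\end{lem}

\begin{proof}
Sines and cosines of half-integer frequencies are orthogonal on $(0,2\pi)$, and
$N$ gives the weights $\pi$ and $3\pi$ to the frequencies $1/2$ and $3/2$. This
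yields (a). For (b), combine $p_1'=-\frac32p_2$ and $p_2'=\frac12p_1$ with
$\phi_\I'=\frac12\phi_\II$ and $\phi_\II'=\phi_*-\frac32\phi_\I$. For (c),
integrate by parts on $(0,2\pi)$. There
$\phi_k''''+\frac52\phi_k''+\frac9{16}\phi_k=0$, while
$\phi_k''(0)=-\phi_k''(2\pi)=2k_2$ and $\phi_k'''(0)=-\phi_k'''(2\pi)=k_1$.

By (c), $q(f)=q(f-g)$ for $g\in E_y$, which is the upper bound in (d). For the
lower bound let $y=0$ and expand $f=\sum_{n\in\mathbb Z+1/2}f_ne^{in\theta}$ on
$(0,2\pi)$. The series can be differentiated twice, so
$q(f)=2\pi\sum(n^2-\frac14)(n^2-\frac94)|f_n|^2$. If $g$ is the sum of the terms
with $|n|\le3/2$, then $\|f-g\|^2_{H^2(0,2\pi)}\le Cq(f)$, and hence
$g(0)^2+g'(0)^2\le Cq(f)$. It remains to note that
$g-g(0)\cos\frac\theta2-2g'(0)\sin\frac\theta2\in E_0$ and that $P_0$ is bounded
on $H^2(\T)$.
\end{proof}

\section{Description of the model}\label{sec:model}

\noindent{\bf Body and load.} The set $\Omega\ni0$ is a bounded Lipschitz
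domain, Hooke's law is $\A e=\lambda(\tr e)I+2\mu e$ with $\lambda,\mu>0$, and
the load is a boundary displacement $\psi\in H^{1/2}(\partial\Omega;\R^2)$. For
symmetric $M$ we set
\[
Q(M):=\tfrac12\A^{-1}M:M=\frac{|M|^2}{4\mu}-\frac{\lambda(\tr M)^2}{8\mu(\lambda+\mu)}=Q(\cof M).
\]

\noindent{\bf Cracks and displacements.} Let $\K$ be the class of compact
connected sets of finite length containing $0$. The initial crack is any
$\Gamma_0\in\K$ with $\{0\}\ne\Gamma_0\subset\overline\Omega$. The space $LD(U)$
consists of the $u\in H^1_{\rm loc}(U;\R^2)$ whose symmetrized gradient $e(u)$
is in $L^2(U)$. For $\Gamma\in\K$ with $\Gamma\subset\Omega$, let $u_\Gamma$
minimize $\frac12\int_\Omega\A e(u):e(u)$ among the
$u\in LD(\Omega\setminus(\Gamma_0\cup\Gamma))$ equal to $\psi$ on
$\partial\Omega\setminus\Gamma_0$. Let $V_\Gamma$ be the corresponding space
with $\psi=0$, and $\sigma_\Gamma:=\A e(u_\Gamma)$. The index $0$ refers to
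$\Gamma=\{0\}$.

\medskip\noindent{\bf Released energy.} As in \cite{BCL}, we set
\[
\G(\Gamma):=\int_\Omega\big(Q(\sigma_\Gamma)-Q(\sigma_0)\big)\,dx,\qquad
G_\e:=\frac1\e\inf\{\G(\Gamma):\Gamma\in\K,\ \HH^1(\Gamma)\le\e\}.
\]
Since $\sigma_\Gamma\perp e(V_\Gamma)$ in $L^2$ and $u_\Gamma-u_0\in V_\Gamma$,
\begin{equation}\label{eq:dual}
-\G(\Gamma)=\int_\Omega Q(\sigma_\Gamma-\sigma_0)\,dx
=\min_{\tau\perp e(V_\Gamma)}\int_\Omega Q(\tau-\sigma_0)\,dx .
\end{equation}

\noindent{\bf Airy functions.} There is $r_0>0$, with
$\overline B_{r_0}\subset\Omega$ and $\Gamma_0\not\subset\overline B_{r_0}$,
such that for all $\Gamma\in\K$ contained in $B_{r_0}$ we have
$\sigma_\Gamma=\cof D^2w_\Gamma$ in $B_{r_0}$, where $w_\Gamma\in H^2(B_{r_0})$
is clamped on $\Gamma_0\cup\Gamma$ and biharmonic off this set. This is
\cite[Proposition 4.3]{BCL}, whose proof does not use the density assumption. We
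apply it to the component of $0$ in the intersection of the crack with a fixed
closed ball. That component contains $\Gamma_0\cap B_{r_0}$ for some $r_0$,
because continua of finite length are locally connected.

\medskip\noindent{\bf Local fields.} A \emph{local field} is a function
$w\in H^2(B_R)$, for some $R\le r_0$, which is clamped on $\Gamma_0$ and
biharmonic in $B_R\setminus\Gamma_0$. The main example is $w_0$. By
\cite[Theorem 2]{KKLO} (see \cite[Remark 4.5]{BCL}), there is a universal $C$
such that
\begin{equation}\label{eq:kklo}
\frac1r\int_{B_r}|D^2w|^2\,dx\le\frac CR\int_{B_R}|D^2w|^2\,dx\qquad(0<r\le R).
\end{equation}
The components of $B_R\setminus\Gamma_0$ are simply connected, and
$\Delta^2w=0$ is the compatibility condition for $\A^{-1}\cof D^2w$. Thus
$\cof D^2w=\A e(u)$ for some $u\in LD(B_R\setminus\Gamma_0)$. Finally, if $z$ is
clamped on $\Gamma\in\K$ in $B_R$, then by approximation
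\begin{equation}\label{eq:orth}
\int_{B_R}\cof D^2z:e(u)\,dx=0\quad\text{for all $u\in LD(B_R\setminus\Gamma)$ vanishing near }\partial B_R .
\end{equation}

\section{Bounds in logarithmic coordinates}\label{sec:bounds}

\noindent To a local field $w$ on $B_R$ we associate, for $t>-\log R$,
\[
v(t,\theta):=\sqrt{2\pi}\,e^{3t/2}w(-e^{-t+i\theta}).
\]
This function is clamped on $S:=\{(t,\theta):-e^{-t+i\theta}\in\Gamma_0\}$,
whose sections $S_t$ are nonempty. By \eqref{eq:poinc} and \eqref{eq:kklo},
\begin{equation}\label{eq:bound}
\|v(t)\|_1+\|v\|_{H^2((t,t+1)\times\T)}\le CR^{-1/2}\|D^2w\|_{L^2(B_R)} .
\end{equation}

\subsection{The dissipation}
Off $S$, the function $v$ is annihilated by
\begin{multline*}
\big((\partial_t+\tfrac12)^2+\partial_\theta^2\big)\big((\partial_t-\tfrac32)^2+\partial_\theta^2\big)\\
=\partial_t^4+2\partial_t^2\partial_\theta^2-\tfrac12\partial_t^2
+\big(\partial_\theta^4+\tfrac52\partial_\theta^2+\tfrac9{16}\big)
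+2\big(\tfrac34-\partial_\theta^2\big)\partial_t-2\partial_t^3 .
\end{multline*}
Hence $\int\B(v,g)\,dt=0$ for all compactly supported $g$ clamped on $S$, where
\begin{align*}
\D(v,g)&:=\int_\T\big(v_{tt}g_{tt}+2v_{t\theta}g_{t\theta}+\tfrac12v_tg_t\big)\,d\theta+q(v,g),\\
\B(v,g)&:=\D(v,g)+2N(v_t,g)+2\int_\T v_{tt}g_t\,d\theta .
\end{align*}
Write $\D_g:=\D(g,g)$. By (C1) and Lemma \ref{lem:modes}(d), functions clamped
on $S$ satisfy, for a.e.\ $t$,
\[
\|g_{tt}\|_0^2+\|g_t\|_1^2\le2\D_g,\qquad|\D(v,g)|\le\D_v^{1/2}\D_g^{1/2}.
\]
Below, $\chi(t)$ is a cut-off equal to $1$ on $[t_1,t_2]$, supported in
$[t_1-1,t_2+1]$, monotone on the two remaining intervals, and with
$|\chi'|+|\chi''|\le C$. Each term of $\B(v,\chi g)-\chi\B(v,g)$ contains a
$t$-derivative of $v$, and we get
\begin{equation}\label{eq:weak}
\Big|\int\chi\,\B(v,g)\,dt\Big|\le
C\int_{\operatorname{supp}\chi'}\D_v^{1/2}\big(\|g\|_1+\|g_t\|_0\big)\,dt .
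\end{equation}

We say that $\Gamma_0$ is \emph{flat} if
$\e^{-1}\Rot_{-\alpha(\e)}\Gamma_0\to\Sigma_0$ as $\e\to0$ for some continuous
real function $\alpha$. Such a function is unique up to $o(1)$ and a constant in
$2\pi\mathbb Z$. The crack \emph{has a tangent} if, in addition, $\alpha$
converges. The next statement is essentially contained in
\cite[Section 3]{LLN}. We include a proof because its steps are used later.

\begin{prop}\label{prop:known}
For every local field, $\D_v$ is integrable and the \emph{amplitude}
\[
\rho=\rho(w):=\lim_{t\to\infty}\big(\tfrac3{4\pi}N(v(t))\big)^{1/2}
\]
exists. Every sequence $\e_n\to0$ has a subsequence along which
$\e_n^{-3/2}w(\e_n\cdot)$ converges in $H^2_{\rm loc}(\R^2)$ to a rotation of
some $W_k$ with $|k|=\rho$. If $\rho>0$, then $\Gamma_0$ is flat.
\end{prop}

\begin{proof}
We have $\B(v,v)=\D_v+(N(v)+\|v_t\|_0^2)'$, so \eqref{eq:bound} and
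\eqref{eq:weak} give
\begin{equation}\label{eq:mono}
\Big|\int\chi\D_v\,dt-\int\chi'\big(N(v)+\|v_t\|_0^2\big)\,dt\Big|
\le C\Big(\int_{\operatorname{supp}\chi'}\D_v\,dt\Big)^{1/2}.
\end{equation}
By \eqref{eq:bound} again, $\D_v$ is integrable. Therefore the oscillation of
$v$ in $H^1(\T)$ over $[t,t+1]$ tends to $0$, and \eqref{eq:mono} shows that
$N(v(t))$ is Cauchy.

Let $t_n=-\log\e_n$. For a.e.\ $t$, $v(t)$ lies within $C\D_v^{1/2}$ of the set
$\mathcal M:=\{\phi_{k,y}:|k|\le C,\ y\in\T\}$, which is compact in $H^2(\T)$.
Along a subsequence, therefore, $v(t_n+s)\to f\in\mathcal M$ in $H^1(\T)$,
locally uniformly in $s$. By compactness,
$\|g-f\|_2\le\delta+C_\delta\|g-f\|_1$ for all $g\in\mathcal M$ and $\delta>0$.
Hence
\[
\|v(t)-f\|_2\le\delta+C'_\delta\big(\D_v(t)^{1/2}+\|v(t)-f\|_1\big).
\]
Since $\D_v$ also controls the $t$-derivatives, $v(t_n+\cdot)\to f$ in
$H^2_{\rm loc}(\R\times\T)$. Estimates \eqref{eq:poinc} and \eqref{eq:kklo}
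extend the convergence across the origin of the plane.

Any limit of $\e_n^{-1}\Gamma_0$ is a union of nondegenerate continua and meets
every circle $\partial B_r$. If $\rho>0$, it is thus a half-line, by (C2) and
\eqref{eq:zero}. To define $\alpha(e^{-t})$, interpolate linearly between angles
$y_n\in S_n$, $n$ integer, chosen with $|y_{n+1}-y_n|\le\pi$.
\end{proof}

\subsection{The factors at a given scale}
Assume that $\Gamma_0$ is flat. For large $t$ we regard $S_t$ as a set of real
numbers within $o(1)$ of $\alpha(e^{-t})$. Fix a mollifier $\eta$ supported in
$(-1,1)$ and define $b,a,k,\kappa$ by
\[
b(t):=\max S_t,\qquad a:=\eta*b,\qquad P_{b(t)}v(t)=\phi_{k(t),b(t)},\qquad\kappa:=\eta*k .
\]
Set also
\[
\beta(t):=\int_{t-1}^{t+1}|b(s)-b(t)|^2ds,\qquad
\omega_v(t):=\D_v(t)+\int_{t-1}^{t+1}\D_v\,ds .
\]
The function $\omega_v$ is integrable, but $\beta$ need not be. Since
$y\mapsto\phi_{k,y}$ is Lipschitz into $H^1(\T)$, we have
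$|k(t)-k(s)|\le C(\|v(t)-v(s)\|_1+|b(t)-b(s)|)$. Consequently the oscillations
of $b$ and $k$ on $[t,t+1]$ tend to $0$. So do $a-b$, $\kappa-k$, $a'$ and
$\kappa'$. Moreover, for a.e.\ $t$,
\begin{equation}\label{eq:moll}
\begin{gathered}
\|v-\phi_{k,b}\|_2^2\le C\D_v,\qquad|a-b|^2+|a'|^2+|a''|^2\le C\beta,\\
|\kappa-k|^2+|\kappa'|^2+|\kappa''|^2\le C(\beta+\omega_v).
\end{gathered}
\end{equation}
Here and in Lemma \ref{lem:beta}, $C$ depends on $v$ only through
$\sup_t\|v(t)\|_1$. We set
\[
K(\e)=K_\I(\e)+i\sqrt3K_\II(\e):=\kappa(-\log\e),\qquad
w_\e(x):=\e^{-3/2}w(\e\Rot_{\alpha(\e)}x).
\]
If $\Gamma_0$ is not flat, we set $\alpha:=0$ and $K:=0$. In both cases $K$ is
continuous in $\e$ and real-linear in $w$, and Proposition \ref{prop:known}
gives
\begin{equation}\label{eq:asym}
|K(\e)|\to\rho,\qquad w_\e-W_{K(\e)}\to0\quad\text{in }H^2_{\rm loc}(\R^2).
\end{equation}

The following lemma says that the dissipation controls the turning of the crack
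as long as the sliding mode is present.

\begin{lem}\label{lem:beta}
For a.e.\ large $t$,
\[
k_2(t)^2\beta(t)\le C\omega_v(t)+C\int_{t-1}^{t+1}|b(s)-b(t)|^4ds .
\]
In particular, given $\delta>0$, we have $\beta\le C_\delta\,\omega_v$ for a.e.\
large $t$ such that $|k_2(t)|\ge\delta$.
\end{lem}

\begin{proof}
Let $f:=\phi_{k(t),b(t)}-\phi_{k(s),b(s)}$, $h:=b(t)-b(s)$ and
$g:=1-\cos(\cdot-b(s))$. Lemma \ref{lem:modes}(c) gives
$q(f,g)=2k_1(t)(1-\cos h)-4k_2(t)\sin h$. On the other hand, integrating by
parts,
$|q(f,g)|^2\le C\|f\|_0^2\le C(\omega_v(t)+\D_v(s))$.
Thus $k_2(t)^2h^2\le C(\omega_v(t)+\D_v(s)+h^4)$, and we integrate in $s$. For
the last assertion, note that $\int h^4ds\le o(1)\beta(t)$.
\end{proof}

\section{Construction of test functions}\label{sec:test}

\noindent Let $\Gamma_0$ be flat. For $c\in\mathbb C$ with $|c|=1$, set
\begin{equation}\label{eq:Phi}
p(t):=ce^{i\gamma a(t)},\qquad\Phi(t):=\phi_{p(t),a(t)} .
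\end{equation}
By Lemma \ref{lem:modes}(a) and (b), $\Phi_t=-a'p_2\phi_*(\cdot-a)$ is
$N$-orthogonal to $E_a$. Hence
\begin{equation}\label{eq:par}
|N(v,\Phi_t)|=|N(v-\phi_{k,a},\Phi_t)|\le C\beta^{1/2}(\D_v+\beta)^{1/2}.
\end{equation}
We would like to test the equation with $\Phi$, but it is not clamped on $S$. We
therefore look for a clamped function $\zeta$ whose \emph{defect}
\[
\E_\zeta:=\D_\zeta+\|\zeta-\Phi\|_1^2+\beta
\]
is integrable. We give two constructions.

\subsection{Test functions built from the solution}

\begin{prop}\label{prop:test1}
Let $w$ be a local field and $\delta>0$. For $T$ large, let
$J:=\{t>T:|\kappa_2(t)|>\delta\}$. There is a function $\zeta$ on $J\times\T$,
clamped on $S$, with $\E_\zeta\le C\omega_v$ a.e.\ in $J$.
\end{prop}

\begin{proof}
Let $M:=\sup|k|$. For parameters $|k|\le M$, $|k_2|\ge\delta/2$ and $|p|\le1$,
the quotient
\[
\frac{\phi_p(\theta)}{\phi_k(\theta)}=\frac{p_1\tan(\theta/2)+3p_2}{k_1\tan(\theta/2)+3k_2}
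\]
is smooth in all its variables when $\theta$ is in a fixed neighborhood of $0$
in $\T$. Take a cut-off $\xi$ supported in that neighborhood and equal to $1$
near $0$, and set
\[
\Pi_{y,k,p}f:=\Big(\xi\frac{\phi_p}{\phi_k}\Big)(\cdot-y)\,f+\big((1-\xi)\phi_p\big)(\cdot-y).
\]
Both coefficients of this affine map are smooth in $(\theta,y,k,p)$ with bounded
derivatives, and $\Pi_{y,k,p}\phi_{k,y}=\phi_{p,y}$.

Define $\zeta(t):=\Pi_{a(t),\kappa(t),p(t)}v(t)$. For $T$ large, the second
coefficient vanishes near $S$, so $\zeta$ is clamped on $S$. Also, $k(t)$ and
$\kappa(t)$ lie in the same convex component of the parameter set. By Lemma
\ref{lem:beta}, $\beta$ and all the quantities in \eqref{eq:moll} are at most
$C\omega_v$ in $J$. Leibniz' rule then gives
$\|\zeta_{tt}\|_0^2+\|\zeta_t\|_1^2\le C\omega_v$. Next,
\[
\zeta-\phi_{p,b}=\big(\Pi_{a,\kappa,p}v-\Pi_{a,\kappa,p}\phi_{k,b}\big)
+\big(\Pi_{a,\kappa,p}\phi_{k,b}-\Pi_{b,k,p}\phi_{k,b}\big),
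\]
so that $\|\zeta-\phi_{p,b}\|_2^2\le C(\D_v+|a-b|^2+|\kappa-k|^2)\le C\omega_v$.
This bounds $q(\zeta)$, by Lemma \ref{lem:modes}(d). It also bounds
$\|\zeta-\Phi\|_1^2$, since $\|\phi_{p,b}-\Phi\|_1\le C|a-b|$.
\end{proof}

\subsection{Test functions built from the geometry}

\begin{prop}\label{prop:test2}
If {\rm(H)} holds, then $\Gamma_0$ is flat and, for $T$ large, there is a
function $\zeta$ on $(T,\infty)\times\T$, clamped on $S$, with
$\E_\zeta\in L^1(T,\infty)$.
\end{prop}

\begin{proof}
Let $L\ge1$ be a Lipschitz constant of $a_\pm$ and $\ell:=a_+-a_-$. By (H) and
the Lipschitz bound, $\ell(t)$ and the oscillation of $a_+$ on $[t,t+1]$ tend to
$0$. Thus $\Gamma_0$ is flat, and we may assume $a_-\le b\le a_+$. Since
$|b(s)-b(t)|\le|a_+(s)-a_+(t)|+\ell(s)+\ell(t)$, the function $\beta$ is
integrable.

\medskip\noindent{\bf Flattening.} We use the classical regularized flattening
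of a Lipschitz graph. For $0<y<2\pi$ let $d(y):=\sin(y/2)/(2L)$ and
\[
A_\pm(t,y):=\int\eta(\tau)a_\pm(t-d(y)\tau)\,d\tau,\qquad
A:=\Big(1-\frac y{2\pi}\Big)A_++\frac y{2\pi}A_- .
\]
The derivatives of the mollifying kernel have mean zero, whence
\[
|\nabla A_\pm|^2+d^2|D^2A_\pm|^2\le Cd^{-3}\int_{|h|<d}|a_\pm(t+h)-a_\pm(t)|^2dh .
\]
Now $\int_{\{d>|h|\}}d^{-3}dy\le Ch^{-2}$, and $A_+-A_-$ is an average of
$\ell\in L^2$. Hence (H) shows that $m:=|\nabla A|+d|D^2A|$ belongs to
$L^2\cap L^\infty((T,\infty)\times(0,2\pi))$. Since
$|\partial_yA_\pm|\le1/4$, we have $|A_y|\le1/2$ for $T$ large. So the equation
$\theta=y+A(t,y)$ defines a smooth function $y=Y(t,\theta)$ on
$U:=\{t>T,\ a_+<\theta<a_-+2\pi\}$, and
\begin{equation}\label{eq:Y}
|Y_t|+|Y_\theta-1|+d(Y)|D^2Y|\le Cm(t,Y),\qquad
|Y-(\theta-a_+)|\le\int_0^{2\pi}m(t,y)\,dy .
\end{equation}

\noindent{\bf The test function.} Let $\zeta:=\phi_{p(t)}(Y)$ in $U$, and
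$\zeta:=0$ on the rest of the cylinder. Note that $|\phi_p|\le Cd^2$ and
$|\phi_p'|\le Cd$. Let $\xi$ be smooth, vanish near $0$ and equal $1$ on
$[1,\infty)$. The smooth functions $\xi(nd(Y))\zeta$ vanish near $S$, are
bounded in $W^{2,\infty}$ and converge uniformly to $\zeta$. Hence $\zeta$ is
clamped on $S$.

The chain rule, \eqref{eq:moll}, \eqref{eq:Y} and the smoothness of $\phi_p$ on
$[0,2\pi]$ give
\[
\|\zeta_{tt}\|_0^2+\|\zeta_t\|_1^2+\|\zeta-\phi_{p,a_+}\|_2^2
\le C\Big(\beta+\ell+\int_0^{2\pi}m^2dy\Big),
\]
where the term $\ell$ accounts for the arc $[a_-,a_+]$. We conclude with Lemma
\ref{lem:modes}(d) at the point $a_+$ and the bound
$|a_+-a|\le\ell+C\beta^{1/2}$.
\end{proof}

\section{Blow-up limit at the crack tip}\label{sec:blowup}

\subsection{Transport of the stress intensity factors}

\begin{lem}\label{lem:transport}
Let $\Gamma_0$ be flat, $w$ a local field and $\Phi$ as in \eqref{eq:Phi}. If
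$\zeta$ is clamped on $S$ over a neighborhood of $[t_1-1,t_2+1]$, then
\[
\Big|\re\Big(\bar c\,\big[e^{-i\gamma a}\kappa\big]_{t_1}^{t_2}\Big)\Big|
\le C\int_{t_1-1}^{t_2+1}\E_\zeta\,dt+o(1)
\]
as $t_1\to\infty$, uniformly in $t_2\ge t_1$ and in $\zeta$.
\end{lem}

\begin{proof}
Let $Z:=N(v,\Phi)$. By Lemma \ref{lem:modes}(a),
$Z=\frac{4\pi}3\re(\bar ce^{-i\gamma a}\kappa)+o(1)$. We have
\[
Z'=N(v_t,\zeta)+N(v_t,\Phi-\zeta)+N(v,\Phi_t).
\]
By \eqref{eq:par} and the definition of $\B$, it follows that
$|2Z'-\B(v,\zeta)|\le C(\D_v+\E_\zeta)$. Since
$\|\zeta\|_1+\|\zeta_t\|_0\le C(1+\E_\zeta^{1/2})$, inequality \eqref{eq:weak}
yields
\[
\Big|\int\chi Z'\,dt\Big|\le C\int_{t_1-1}^{t_2+1}(\D_v+\E_\zeta)\,dt
+C\Big(\int_{t_1-1}^\infty\D_v\,dt\Big)^{1/2}.
\]
Finally $\int\chi Z'=-\int\chi'Z=Z(t_2)-Z(t_1)+o(1)$, because the oscillation of
$Z$ on unit intervals tends to $0$.
\end{proof}

Let $u_\e(x):=\e^{-1/2}\Rot_{-\alpha(\e)}u_0(\e\Rot_{\alpha(\e)}x)$, and let
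$U_k$ be the $1/2$-homogeneous displacement with $\A e(U_k)=\cof D^2W_k$.

\begin{thm}\label{thm:blowup}
Let $w$ be a local field.
\begin{itemize}
\item[(i)] For all $\delta,\delta'>0$ there is $\e_0>0$ such that
\[
\big|e^{-i\gamma\alpha(r)}K(r)-e^{-i\gamma\alpha(r')}K(r')\big|\le\delta'
\]
whenever $0<r<r'\le\e_0$ and $|K_\II|\ge\delta$ on $[r,r']$.
\item[(ii)] If $\Gamma_0$ has a tangent, then $K_0:=\lim_{\e\to0}K(\e)$ exists,
and $w_\e\to W_{K_0}$ in $H^2_{\rm loc}(\R^2)$. For $w=w_0$ there are rigid
motions $m_\e$ such that, as $\e\to0$,
\[
e(u_\e)\to e(U_{K_0})\ \text{ in }L^2_{\rm loc}(\R^2),\qquad
u_\e-m_\e\to U_{K_0}\ \text{ in }H^1_{\rm loc}(\R^2\setminus\Sigma_0).
\]
\end{itemize}
\end{thm}

\begin{proof}
(i) We may assume that $\Gamma_0$ is flat. If $|\kappa_2|\ge\delta$ on
$[t_1,t_2]$ and $t_1$ is large, then $|\kappa_2|>\delta/2$ on $[t_1-2,t_2+2]$.
Apply Proposition \ref{prop:test1} and Lemma \ref{lem:transport} with $c=1$ and
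$c=i$, and recall that $\omega_v$ is integrable.

(ii) If $\kappa_2\to0$, then $\kappa$ tends to $\rho$ or to $-\rho$, because it
is continuous and $|\kappa|\to\rho$. Otherwise $|\kappa_2(t_n)|\ge2\delta$ for
some $\delta>0$ and $t_n\to\infty$. Let $J_n$ be the maximal interval starting
at $t_n$ on which $|\kappa_2|\ge\delta$. Since $a$ converges, (i) shows that the
oscillation of $\kappa$ on $J_n$ tends to $0$. For large $n$, $|\kappa_2|$ then
cannot reach the value $\delta$ on $J_n$. So $J_n=[t_n,\infty)$, and $\kappa$ is
Cauchy.

The convergence of $w_\e$ and of $\A e(u_\e)=\cof D^2w_\e$ follows from
\eqref{eq:asym}. That of $u_\e-m_\e$ follows from Korn's inequality on connected
Lipschitz domains exhausting $\R^2\setminus\Sigma_0$, with $m_\e$ normalized on
a fixed ball.
\end{proof}

\subsection{Cracks with two singular modes}
We first produce solutions close to a given test function.

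\begin{lem}\label{lem:exist}
Let $\Phi=\phi_{p(t),y(t)}$, where $p,y$ are any smooth functions with $|p|=1$.
Let $\zeta$ be clamped on $S$, and assume that
$\E:=\D_\zeta+\|\zeta-\Phi\|_1^2+\|\Phi_t\|_1^2$ is integrable at infinity. For
each large $T$ there is a local field on $B_{e^{-T}}$ such that
$\sup_{t>T}\|v(t)\|_1\le C$, with $C$ independent of $T$, and
\[
\limsup_{t\to\infty}N(v-\Phi)+\frac12\int_T^\infty\D_v\,dt
\le2\int_T^\infty|N(v,\Phi_t)|\,dt+o(1)\qquad\text{as }T\to\infty .
\]
\end{lem}

\begin{proof}
Let $R:=e^{-T}$. Multiply $\zeta$ by a cut-off equal to $1$ for $t\le T+1$ and
to $0$ for $t\ge T+2$, and let $z$ be the corresponding function on $B_R$. The
$H^2$ norms of $\zeta$ on the sets $(t,t+1)\times\T$ are bounded, so
$\int_{B_R}|D^2z|^2\le CR$. Let $w$ minimize $\int_{B_R}|D^2w|^2$ in
$z+H^2_0(B_R\setminus\Gamma_0)$. It is a local field, and \eqref{eq:bound} gives
the uniform bound.

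Set $f:=v-\zeta$ and $H:=N(v-\Phi)+\|f_t\|_0^2$. Since $N(\Phi,\Phi_t)=0$,
\begin{align*}
\B(v,f)&=H'+\D_v+2N(v,\Phi_t)-\D(v,\zeta)+2N(v_t,\Phi-\zeta)+2\int_\T\zeta_{tt}f_t\,d\theta\\
&\ge H'+\tfrac12\D_v-2|N(v,\Phi_t)|-C\E .
\end{align*}
By construction, $f$ extended by zero for $t<T$ is still clamped. So
\eqref{eq:weak} holds for $g=f$ with no cut-off at the left end, and its right
side tends to $0$ as $t_2\to\infty$. Moreover $H(T)=N(\zeta(T)-\Phi(T))$, which
tends to $0$ because $\zeta-\Phi$ and its $t$-derivative are square integrable
with values in $H^1(\T)$. We integrate the last inequality against $\chi$ over
$(T,\infty)$ and let $t_2\to\infty$. The oscillation of $N(v-\Phi)$ on
$[t_2,t_2+1]$ tends to $0$, and the result follows.
\end{proof}

\begin{thm}\label{thm:crit}
The following are equivalent.
\begin{itemize}
\item[(a)] $\Gamma_0$ satisfies {\rm(H)}.
\item[(b)] For every local field the limit
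$K_*:=\lim_{\e\to0}e^{-i\gamma\alpha(\e)}K(\e)$ exists, and every complex number
occurs as such a limit.
\item[(c)] There are two local fields all of whose nontrivial linear
combinations have positive amplitude.
\item[(d)] There are finitely many local fields $w^j$ with
$\liminf_{\e\to0}\sum_jK^j_\II(\e)^2>0$.
\end{itemize}
In particular, if $\Gamma_0$ has a tangent and violates {\rm(H)}, then
$K_\II(\e)\to0$ for every load.
\end{thm}

\begin{proof}
{\bf (a) implies (b).} The limit exists by Proposition \ref{prop:test2} and
Lemma \ref{lem:transport}. Apply Lemma \ref{lem:exist} to \eqref{eq:Phi} and to
the function of Proposition \ref{prop:test2}. By \eqref{eq:par},
$2|N(v,\Phi_t)|\le\frac12\D_v+C\beta$ with $C$ independent of $T$. We obtain
local fields with $K_*\to c$ as $T\to\infty$. The range of $K_*$ is a real
subspace of $\mathbb C$, so it is all of $\mathbb C$.

\medskip\noindent{\bf (b) implies (c), and (c) implies (d).} For the first
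implication take $K_*=1$ and $K_*=i$. Under (c), the Gram matrix of the bounded
vectors $K^1(\e),K^2(\e)\in\R^2$ has a positive definite limit. Their
determinant therefore stays away from zero, which gives (d).

\medskip\noindent{\bf (d) implies (a).} The crack is flat, and there is
$\delta>0$ such that
\begin{equation}\label{eq:good}
\text{for each large $t$, some $j$ satisfies $|k^j_2|\ge\delta$ on $[t-1,t+1]$.}
\end{equation}
Let $\omega:=\sum_j\omega_{v^j}$. By Lemma \ref{lem:beta}, $\beta\le C\omega$.
Take $T$ so large that $|a'|\le1/2$ on $[T,\infty)$, and define the
$1$-Lipschitz functions
\begin{equation}\label{eq:env}
a_+(t):=\max_{(s,\theta)\in S,\ s\ge T}(\theta-|t-s|),\qquad
a_-(t):=\min_{(s,\theta)\in S,\ s\ge T}(\theta+|t-s|).
\end{equation}
They enclose $S$. Since $S_s$ lies within $o(1)$ of $a(s)$, the extrema are
attained at points with $s-t\to0$, and $\ell:=a_+-a_-\to0$. By Lemma
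\ref{lem:width}, $\ell$ is integrable. It remains to bound $[a_\pm]$, and only
large values of $t$ matter.

Let $\hat\phi_k$ be the analytic function on $\R$ equal to $\phi_k$ on
$[0,2\pi]$. On the Lipschitz half-strip $U:=\{a_+(t)<\theta<a_+(t)+1\}$, $t$
large, set
\[
g^j(t,\theta):=v^j_\theta(t,\theta)-\hat\phi'_{\kappa^j(t)}(\theta-a(t)).
\]
In $U$ we have $0<\theta-b<2\pi$. So \eqref{eq:moll} shows that the integral of
$|g^j|^2+|\nabla g^j|^2$ over the section of $U$ at $t$ is at most
$C\omega(t)$. Thus $g^j\in H^1(U)$.

Since $v^j_\theta(t,b)=0$ and $0\le a_+-b\le\ell$, \eqref{eq:moll} gives
$|v^j_\theta(t,a_+)|\le C(\ell+\sqrt{\omega\ell})$. Moreover
$\hat\phi_\kappa'(x)=2\kappa_2x+O(x^2)$ and $|a_+-a|^2\le C(\ell+\omega)$.
Therefore
\[
g^j(t,a_+(t))=-2\kappa_2^j(a_+-a)+O(\ell+\omega).
\]
The functions $\kappa_2^j/\sum_n(\kappa_2^n)^2$ are bounded and Lipschitz. Hence
$-\sum_j\kappa_2^jg^j/(2\sum_n(\kappa_2^n)^2)$ belongs to $H^1(U)$, and its
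trace on the graph of $a_+$ differs from $a_+-a$ by an integrable function. This
trace has finite seminorm $[\,\cdot\,]$ by the trace theorem, and so does $a$,
because $a'\in L^2$. We have shown that $a_\pm=\tilde a+f_\pm$ with
$[\tilde a]<\infty$ and $f_\pm\in L^1$. As $a_\pm$ is $1$-Lipschitz,
\[
|a_\pm(t)-a_\pm(s)|\le|\tilde a(t)-\tilde a(s)|+\min(|t-s|,|f_\pm(t)|)+\min(|t-s|,|f_\pm(s)|).
\]
Since $\int_\R h^{-2}\min(|h|,x)^2dh=4x$ for $x\ge0$, we get $[a_\pm]<\infty$.

\medskip
The last assertion follows from Theorem \ref{thm:blowup}(ii) and the
implication just proved.
\end{proof}

\section{Energy release rate}\label{sec:err}

\noindent For a compact connected set $\Gamma\ni0$ and $k\in\mathbb C$, define
\begin{gather*}
\F(\Gamma,k):=-\min\Big\{\int_{\R^2}Q(D^2(z-W_k))\,dx:\ z\in H^2_{\rm loc}(\R^2)
\text{ clamped on }\Sigma_0\cup\Gamma\Big\},\\
F(k):=\inf\{\F(\Gamma,k):\Gamma\in\K,\ \HH^1(\Gamma)\le1\}.
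\end{gather*}
This is a stress formulation of the limit problems of \cite{CFM,BCL}. The
function $f=z-W_k$ is clamped on $\Sigma_0$, so \eqref{eq:poinc} shows that the
minimum is attained. It also shows that $D^2(\xi(\cdot/R)f)\to D^2f$ in $L^2$ as
$R\to\infty$, for any cut-off $\xi$ equal to $1$ near $0$. Competitors with
compactly supported $f$ therefore give the same infimum, and
$\int Q(D^2f)=\frac1{2E'}\int|\Delta f|^2$.

\begin{thm}\label{thm:err}
Let $K(\e)$ and $\rho$ be those of $w_0$. Let $\Gamma_\e\in\K$ converge to a
compact set $\Gamma$ in the Hausdorff distance. Then, as $\e\to0$,
\begin{equation}\label{eq:err}
\frac1\e\G(\e\Rot_{\alpha(\e)}\Gamma_\e)=\F(\Gamma,K(\e))+o(1),\qquad G_\e=F(K(\e))+o(1).
\end{equation}
All limit points of $-E'G_\e$ lie in $[\rho^2/3,\rho^2]$. Under {\rm(H)},
$K(\e)$ may be replaced by $e^{i\gamma\alpha(\e)}K_*$ in \eqref{eq:err}. If
$\Gamma_0$ has a tangent and $\alpha_0:=\lim\alpha(\e)$, then
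\[
\lim_{\e\to0}\frac1\e\G(\e\Gamma_\e)=\F(\Rot_{-\alpha_0}\Gamma,K_0),\qquad
\lim_{\e\to0}G_\e=F(K_0).
\]
\end{thm}

\subsection{The limit problem}

\begin{lem}\label{lem:stab}
Let $R_n\to\infty$, the value $R_n=\infty$ being allowed. Let $\Sigma_n\ni0$ be
closed, connected, and meet $\partial B_r$ for all $r<R_n$. Let $w_n$ be clamped
on $\Sigma_n$ in $B_{R_n}$, with $w_n\to W_k$ in $H^2_{\rm loc}(\R^2)$. Assume
that $k=0$ or that $\Sigma_n\to\Sigma_0$. Let $\Gamma_n\ni0$ be continua
converging to $\Gamma$ in the Hausdorff distance. Then
\[
\liminf_n\int_{B_{R_n}}Q(D^2(z_n-w_n))\,dx\ge-\F(\Gamma,k)
\]
for all $z_n$ clamped on $\Sigma_n\cup\Gamma_n$. Moreover, the integrals
converge to $-\F(\Gamma,k)$ for some such $z_n$ with $z_n-w_n$ compactly
supported in $B_{R_n}$.
\end{lem}

\begin{proof}
{\bf Lower bound.} It is trivial for $k=0$. Otherwise, along a subsequence with
bounded integrals, $z_n$ is bounded in $H^2_{\rm loc}$ by \eqref{eq:poinc}. Its
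weak limits are clamped on $\Sigma_0\cup\Gamma$ by (C2), and we conclude by
lower semicontinuity.

\medskip\noindent{\bf Upper bound.} Let $z$ be a competitor with $z-W_k$
compactly supported. Let $\xi\in C_c^\infty(\R^2)$ equal $1$ near this support
and near $\Gamma$. Approximate $z$ in $H^2$, on a ball containing
$\operatorname{supp}\xi$, by a smooth function $\tilde z$ vanishing near
$\Sigma_0\cup\Gamma$. If $k=0$, take $z=\tilde z=0$. For large $n$,
$z_n:=\xi\tilde z+(1-\xi)w_n$ is clamped on $\Sigma_n\cup\Gamma_n$. Moreover
$z_n-w_n$ converges in $H^2$ to $\xi(\tilde z-W_k)$, which is arbitrarily close
to $z-W_k$. A diagonal argument ends the proof.
\end{proof}

Taking $w_n=W_{k_n}$, we see that $\F$ is jointly continuous. The class
$\{\Gamma\in\K:\HH^1(\Gamma)\le1\}$ is compact by the theorems of Blaschke and
Go\l\k{a}b. Hence $F$ is continuous and its infimum is attained. Let
$\Gamma_{\rm str}:=[0,1]\times\{0\}$.

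\begin{prop}\label{prop:max}
For every $k$,
\[
k_1^2+k_2^2=-E'\F(\Gamma_{\rm str},k)\le-E'F(k)\le k_1^2+3k_2^2 .
\]
The last inequality is strict if $k_2\ne0$.
\end{prop}

\begin{proof}
{\bf Irwin's formula.} The function $f:=W_k(\cdot-1)-W_k$ has its Hessian in
$L^2$ and is biharmonic off $\Sigma_0\cup\Gamma_{\rm str}$. So $W_k(\cdot-1)$ is
the minimizer for $\Gamma_{\rm str}$. In complex notation,
$\Delta f=\sqrt{2/\pi}\,\re((k_1-ik_2)h)$ with $h(x):=(x-1)^{-1/2}-x^{-1/2}$. In
the upper half-plane,
\[
h(x)=\frac{e^{-i\pi/4}}{\sqrt\pi}\int_0^\infty s^{-1/2}(e^{-is}-1)e^{ixs}\,ds .
\]
By Plancherel's theorem and symmetry, on each half-plane $\int h^2=0$ and
$\int|h|^2=\int_0^\infty s^{-2}|e^{-is}-1|^2ds=\pi$. Thus
$\int|\Delta f|^2=2(k_1^2+k_2^2)$, which gives the equality.

\medskip\noindent{\bf Upper bound.} Every $\Gamma\in\K$ of length at most $1$ is
a Hausdorff limit of polygonal trees containing $0$ and of length $L\le1$. We
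may take them in general position, so that an edge meets another edge, or
$\Sigma_0$, in at most one point. Grow such a tree from $0$ at unit speed, one
edge after another. For $0\le s\le L$, let $\Gamma^s$ be the part grown at time
$s$, $x_s$ its moving end, and $z_s$ the minimizer for $\Gamma^s$. The function
$m(s):=-E'\F(\Gamma^s,k)$ is continuous and $m(0)=0$.

For all but finitely many $s$, the set $\Sigma_0\cup\Gamma^s$ coincides near
$x_s$ with a segment ending at $x_s$. Let $p=p(s)$ be the factor $K_0$ of $z_s$
at this tip. By orthogonality, $m(s+\e)-m(s)$ is the minimum of
$E'\int Q(D^2(z-z_s))$ over the $z$ clamped on $\Sigma_0\cup\Gamma^{s+\e}$.
After rescaling, Lemma \ref{lem:stab} and Irwin's formula show that the right
derivative of $m$ is $p_1^2+p_2^2\le|p|^2$.

Let $v$ represent $z_s$ in logarithmic coordinates centered at $x_s$; it is
defined on $\R\times\T$. Since $D^2(z_s-W_k)\in L^2$, we have
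\begin{equation}\label{eq:down}
R^{-3/2}z_s(x_s+R\,\cdot)\to W_k\quad\text{in }H^2_{\rm loc}(\R^2)\text{ as }R\to\infty .
\end{equation}
Letting $t_1\to-\infty$ and $t_2\to\infty$ in \eqref{eq:mono} therefore gives
\begin{equation}\label{eq:compare}
|p(s)|^2=|k|^2-D(s),\qquad D(s):=\frac3{4\pi}\int_\R\D_v\,dt\ge0 .
\end{equation}
By the mean value inequality,
\begin{equation}\label{eq:mv}
m(L)\le L|k|^2-\delta\inf_{s>L-\delta}D(s)\qquad(0<\delta<L),
\end{equation}
the exceptional values of $s$ being omitted. By continuity of $\F$,
$-E'F(k)\le|k|^2$.

\medskip\noindent{\bf Case of equality.} Suppose that
$-E'\F(\Gamma,k)=|k|^2>0$ with $\HH^1(\Gamma)\le1$, and approximate $\Gamma$ by
trees as above. By \eqref{eq:mv}, their lengths tend to $1$ and we can choose
times $s_n\to1$ with $D(s_n)\to0$. The partial trees at these times still
converge to $\Gamma$. Along a subsequence, their moving ends tend to a point
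$x_0$ with $|x_0|\le1$. Their minimizers converge weakly to a function $z$
clamped on $\Sigma_0\cup\Gamma$, with $D^2(z-W_k)\in L^2$. As $D(s_n)\to0$, $z$
is $3/2$-homogeneous about $x_0$. It also satisfies \eqref{eq:down}, so
$z=W_k(\cdot-x_0)$. By \eqref{eq:zero},
$\Sigma_0\cup\Gamma\subset x_0+\Sigma_0$, and hence
$\Gamma\subset\Sigma_0\cup\Gamma_{\rm str}$. It follows that
$|k|^2\le k_1^2+k_2^2$, that is, $k_2=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:err}]
Let $\e_n\to0$ with $K(\e_n)\to k$, and let $\Gamma_n\in\K$ tend to $\Gamma$.
Set $\Gamma_n':=\e_n\Rot_{\alpha(\e_n)}\Gamma_n$. By \eqref{eq:asym}, Lemma
\ref{lem:stab} applies to the rescalings $w_n$ of $w_0$, with $R_n=r_0/\e_n$.
Taking for $z_n$ the rescaling of $w_{\Gamma_n'}$, we deduce from
\eqref{eq:dual} that $\limsup\e_n^{-1}\G(\Gamma_n')\le\F(\Gamma,k)$.

Conversely, scale the optimal sequence of Lemma \ref{lem:stab} back to functions
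$\tilde z_n$ on $B_{r_0}$. Let $\tau_n:=\cof D^2\tilde z_n$ in $B_{r_0}$ and
$\tau_n:=\sigma_0$ elsewhere. Let $\xi\in C_c^\infty(B_{r_0})$ equal $1$ near
$\Gamma_n'$ and near the support of $\tilde z_n-w_0$. For $u\in V_{\Gamma_n'}$,
we have $\tau_n\perp e(\xi u)$ by \eqref{eq:orth}. We also have
$\tau_n\perp e((1-\xi)u)$, since $(1-\xi)u\in V_0$ and $\tau_n=\sigma_0$ on its
support. So $\tau_n$ is admissible in \eqref{eq:dual}, and
$\liminf\e_n^{-1}\G(\Gamma_n')\ge\F(\Gamma,k)$.

Since $K$ is bounded and $\F$ is continuous, this proves the first formula in
\eqref{eq:err}. It also proves that the formula is uniform on the compact,
rotation invariant class $\{\HH^1(\Gamma)\le1\}$, which gives the second one.
The other assertions follow from Proposition \ref{prop:max} and Theorems
\ref{thm:blowup} and \ref{thm:crit}.
\end{proof}

\subsection{Sharpness of the results}
Let $\Omega=B_1$ and
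\[
\Gamma_0=\{0\}\cup\{-e^{-t+ib(t)}:t\ge1\},
\]
where $b$ is smooth and $b'\to0$. This crack is flat, with
$\alpha(e^{-t})=b(t)$. Its length element is $e^{-t}\sqrt{1+b'^2}\,dt$, so it
has density $1/2$ at the origin, as required in \cite{BCL}.

\begin{prop}\label{prop:ex}
\begin{itemize}
\item[(a)] Let $b=\log t$. For every load outside a closed subspace of
codimension two, $K_*\ne0$ and
\[
K(\e)=K_*\exp\Big(i\frac{\sqrt3}2\log\log\frac1\e\Big)+o(1).
\]
For these loads, the limit points of
$-E'\e^{-1}\G(\e\Rot_{\alpha(\e)}\Gamma_{\rm str})$ fill the interval
$[\rho^2/3,\rho^2]$, and $G_\e$ has no limit.
\item[(b)] Let $b=t^{-1/3}\sin t+m\log t$ with $m\in\{0,1\}$. For every load,
$K_\II(\e)\to0$ and $K_\I(\e)$ converges. For some load the limit of $K_\I(\e)$
is not zero.
\end{itemize}
\end{prop}

For $m=0$, part (b) gives a $C^1$ arc which carries the opening mode but not the
sliding mode. For $m=1$, it gives a field for which \eqref{eq:law} diverges, so
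the condition on $K_\II$ in Theorem \ref{thm:blowup}(i) cannot be dropped.

\begin{proof}
(a) Condition (H) holds with $a_\pm=b$, since $b'\in L^2$. The map
$\psi\mapsto K_*$ is linear, and it is bounded by \eqref{eq:bound}. It is onto
$\mathbb C$ by Theorem \ref{thm:crit} and Lemma \ref{lem:runge}. When
$K_*\ne0$, the limit points of $K(\e)$ fill the circle $|k|=\rho$. We conclude
by \eqref{eq:err} and Proposition \ref{prop:max}, which gives in particular
$F(\rho)<F(i\rho)$.

(b) For large $t$ we have $\beta(t)\ge t^{-2/3}/C$, and
$|b(s)-b(t)|\le Ct^{-1/3}$ when $|s-t|\le1$. By Lemma \ref{lem:beta},
\begin{equation}\label{eq:damp}
t^{-2/3}k_2^2\le C(\omega_v+t^{-4/3}).
\end{equation}
Suppose that $|\kappa_2(t_n)|\ge2\delta$ with $t_n\to\infty$. The oscillation of
$b$ on $[t_n,(1+\delta')t_n]$ is at most $\delta'+o(1)$. For a small fixed
$\delta'$, Theorem \ref{thm:blowup}(i) then gives $|\kappa_2|\ge\delta$ on these
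intervals. This contradicts the integrability of \eqref{eq:damp}. Thus
$\kappa_2\to0$, and $\kappa$ tends to $\pm\rho$.

To find a field with $\rho>0$, let $p:=\exp(i\gamma t^{-1/3}\sin t)$ and
$\zeta=\Phi:=\phi_{p,b}$. This function is $C^{1,1}$ and vanishes with its
gradient on the smooth curve $S$, so it is clamped. By Lemma \ref{lem:modes}(b),
\[
\Phi_t=-b'p_2\,\phi_*(\cdot-b)-\frac{m\gamma}t\,\phi_{ip,b}.
\]
Hence $\|\Phi_t\|_1+\|\Phi_{tt}\|_0\le Ct^{-2/3}$, while $q(\Phi)=0$. So Lemma
\ref{lem:exist} applies. For the resulting field, Lemma \ref{lem:modes}(a),
\eqref{eq:moll} and \eqref{eq:damp} give, for $t>T+1$,
\[
|N(v,\Phi_t)|\le Ct^{-2/3}\D_v^{1/2}+Ct^{-1}(|k_2|+|p_2|)
\le C\big(t^{-2/3}\omega_v^{1/2}+t^{-4/3}\big),
\]
with $C$ independent of $T$. On $[T,T+1]$ the left side is $O(T^{-2/3})$. Since
$\int_{T+1}^\infty\omega_v\le3\int_T^\infty\D_v$, Young's inequality shows that
$\limsup_tN(v-\Phi)\to0$ as $T\to\infty$. So $\rho>0$ for $T$ large, and Lemma
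\ref{lem:runge} provides a load with the same amplitude.
\end{proof}

\appendix
\section{Technical lemmas}

\noindent The first lemma was used in the proof of Theorem \ref{thm:crit}, whose
notation we keep.

\begin{lem}\label{lem:width}
Under \eqref{eq:good}, the functions \eqref{eq:env} satisfy
$\ell=a_+-a_-\in L^1(T,\infty)$.
\end{lem}

\begin{proof}
Let $t$ be large with $\ell(t)>0$, and let $(s_\pm,\theta_\pm)\in S$ realize the
extrema in \eqref{eq:env}. Set
\[
h=h(t):=\theta_+-\theta_-=\ell(t)+|t-s_+|+|t-s_-|,\qquad I_t:=(t-2h,t+2h).
\]
Then $h(t)\to0$. We claim that $\int_{I_t}\omega\ge\epsilon h^2$ for some fixed
$\epsilon>0$.

Assume the claim. By Vitali's covering lemma there are disjoint intervals
$I_{t_n}$ such that each $I_t$ meets some $I_{t_n}$ with $h(t)\le2h(t_n)$. Then
$|t-t_n|\le6h(t_n)$ and $\ell(t)\le2h(t_n)$. The integral of $\ell$ near
infinity is thus at most $24\sum h(t_n)^2\le24\epsilon^{-1}\int\omega<\infty$.

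To prove the claim, take $v=v^j$ as in \eqref{eq:good} and suppose that
$\int_{I_t}\D_v<\epsilon h^2$, with $\epsilon\le1$. By (C1) and Lemma
\ref{lem:modes}(d), for a.e.\ $s$ and every $y\in S_s$,
\begin{equation}\label{eq:near}
|v_\theta(s,\theta)-(P_yv(s))'(\theta)|\le C\big(\D_v(s)\,|\theta-y|\big)^{1/2}.
\end{equation}
Recall also that $\phi_k'(x)=2k_2|x|+O(x^2)$. Choose such an $s\in I_t$ with
$\D_v(s)\le\epsilon h$. One of the two points $(s_\pm,\theta_\pm)$, call it
$(s_0,\theta_0)$, satisfies $|\theta_0-b(s)|\ge h/2$. For $\epsilon$ small and
$t$ large, \eqref{eq:near} with $y=b(s)$ gives
\begin{equation}\label{eq:large}
|v_\theta(s,\theta)|\ge\delta h/8\qquad\text{for }|\theta-\theta_0|\le h/4 .
\end{equation}

Consider the closed square of center $(s_0,\theta_0)$ and side $h/4$. Since
$\Gamma_0$ is connected, $S$ contains a continuum inside this square which joins
its center to its boundary. One of the two projections of this continuum has
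length at least $h/8$.

If it is the projection on the $\theta$-axis, then by (C1) the function
$v_\theta(\cdot,\theta)$ vanishes somewhere in $I_t$ for a.e.\ $\theta$ in that
projection. If it is the projection on the $t$-axis, choose $(s',y)$ in the
continuum such that \eqref{eq:near} holds at $s'$ and
$\D_v(s')\le8\epsilon h$. Then $|v_\theta(s',\theta)|\le\delta h/16$ for
$|\theta-y|\le c_1h$, where $c_1\in(0,1/8)$ does not depend on $\epsilon$.

In both cases, by \eqref{eq:large}, $v_\theta(\cdot,\theta)$ oscillates by at
least $\delta h/16$ on $I_t$ for a set of $\theta$ of measure at least $c_1h$.
Therefore
\[
\int_{I_t}\D_v\ge\int_{I_t}\int_\T v_{t\theta}^2\ge c_1h\,\frac{(\delta h/16)^2}{4h},
\]
which is a contradiction if $\epsilon$ is small enough.
\end{proof}

The second lemma passes from local fields to boundary loads. Its proof is the
duality argument of Lax and Malgrange for Runge approximation.

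\begin{lem}\label{lem:runge}
Assume that $\Gamma_0\subset\Omega$ and that
$\Omega\setminus(\Gamma_0\cup\overline B_r)$ is connected for all small $r$. For
every local field $w$ there is a load such that $\rho(w-w_0)=0$.
\end{lem}

\begin{proof}
By \eqref{eq:asym}, the germs of local fields modulo those of zero amplitude
form a space of dimension at most two, normed by $\rho$. Let $\Lambda$ be a
linear form on this space which vanishes on $w_0$ for every load. We must show
that $\Lambda(w)=0$ for every local field $w$, defined on $B_R$, say.

Fix a small $r<R$. By \eqref{eq:bound} and the Riesz theorem, there is a
symmetric $M\in L^2(B_r)$, extended by zero, such that
$\Lambda(w')=\int M:\A^{-1}\cof D^2w'$ for all local fields $w'$ on $B_r$. Let
$\hat u\in V_0$ solve the elasticity problem
$\tau:=\A e(\hat u)-M\perp e(V_0)$. For every load,
\[
\int_\Omega\tau:e(u_0)\,dx=\int_\Omega\sigma_0:e(\hat u)\,dx-\Lambda(w_0)=0 .
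\]
A smooth vector field on $\R^2$ differs by an element of $V_0$ from the
equilibrium with the same boundary values. Thus $\tau$, extended by zero, is
divergence free in $\R^2$. It follows that $\hat u$, extended by zero, solves
the Lam\'e system off $\Gamma_0\cup\overline B_r$. By analyticity and
connectedness it vanishes there.

Now write $\cof D^2w=\A e(u)$ in $B_R$, and let $\xi\in C_c^\infty(B_R)$ equal
$1$ near $\overline B_r$. Then $\xi u\in V_0$, and by \eqref{eq:orth}
\[
0=\int\tau:e(\xi u)\,dx=\int\cof D^2w:e(\hat u)\,dx-\Lambda(w)=-\Lambda(w).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} D.~R. Adams, L.~I. Hedberg, \emph{Function spaces and potential
theory}, Springer, 1996.

\bibitem{ALL} S. Almi, G. Lazzaroni, I. Lucardesi, Crack growth by vanishing
viscosity in planar elasticity, \emph{Math. Eng.} 2 (2020), 141--173.

\bibitem{AL} S. Almi, I. Lucardesi, Energy release rate and stress intensity
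factors in planar elasticity in presence of smooth cracks, \emph{NoDEA Nonlinear
Differential Equations Appl.} 25 (2018).

\bibitem{BCL} J.-F. Babadjian, A. Chambolle, A. Lemenant, Energy release rate
for non-smooth cracks in planar elasticity, \emph{J. \'Ec. polytech. Math.} 2
(2015), 117--152. Statements are numbered as in the preprint arXiv:1406.6981 of
June 2014.

\bibitem{C} A. Chambolle, A density result in two-dimensional linearized
elasticity, and applications, \emph{Arch. Ration. Mech. Anal.} 167 (2003),
211--233.

\bibitem{CFM} A. Chambolle, G.~A. Francfort, J.-J. Marigo, Revisiting energy
release rates in brittle fracture, \emph{J. Nonlinear Sci.} 20 (2010), 395--424.

\bibitem{CL} A. Chambolle, A. Lemenant, The stress intensity factor for
non-smooth fractures in antiplane elasticity, \emph{Calc. Var. Partial
Differential Equations} 47 (2013), 589--610.

\bibitem{CR} B. Cotterell, J.~R. Rice, Slightly curved or kinked cracks,
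\emph{Int. J. Fracture} 16 (1980), 155--169.

\bibitem{FM} G.~A. Francfort, J.-J. Marigo, Revisiting brittle fracture as an
energy minimization problem, \emph{J. Mech. Phys. Solids} 46 (1998), 1319--1342.

\bibitem{G} A.~A. Griffith, The phenomena of rupture and flow in solids,
\emph{Philos. Trans. Roy. Soc. London Ser. A} 221 (1921), 163--198.

\bibitem{I} G.~R. Irwin, Analysis of stresses and strains near the end of a
crack traversing a plate, \emph{J. Appl. Mech.} 24 (1957), 361--364.

\bibitem{Ka} T. Kato, On the adiabatic theorem of quantum mechanics,
\emph{J. Phys. Soc. Japan} 5 (1950), 435--439.

\bibitem{KKLO} V.~A. Kondrat'ev, J. Kop\'a\v cek, D.~M. Lekveishvili,
O.~A. Oleinik, Sharp estimates in H\"older spaces and the exact Saint-Venant
principle for solutions of the biharmonic equation, \emph{Trudy Mat. Inst.
Steklov.} 166 (1984), 91--106.

\bibitem{LLN} C. Labourie, A. Lemenant, M. Nahon, Regularity of planar Griffith
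minimizers with connected cracks through a monotonicity formula, preprint,
arXiv:2611.09562 (2026).

\bibitem{RW} B. Rodin, S.~E. Warschawski, Extremal length and univalent
functions. I. The angular derivative, \emph{Math. Z.} 153 (1977), 1--17.

\bibitem{S} V. \v Sver\'ak, On optimal shape design, \emph{J. Math. Pures Appl.}
72 (1993), 537--551.

\end{thebibliography}

\end{document}
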